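# Product formulas for the determinants of Bombieri, Hunt and van der Poorten, and their exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The determinants of Bombieri, Hunt and van der Poorten govern polynomials $P(z,y)$, of degree $N$ in $y$, that vanish on a staircase at each of three points. Krattenthaler and Zeilberger evaluated a family with $N=2$. We extend their theorem to all cases with $N=2$ and two equal staircases, and we prove product formulas for $N=3$ and $N=4$ with three equal staircases of arbitrary shape. Both ranges of $N$ are shown to be best possible. A further identity, valid for every $N$, generalizes van der Poorten's "powerful determinant".

## 1. Introduction

The determinants that Bombieri, Hunt and van der Poorten [1] met while constructing Thue's auxiliary polynomial can be described as follows. Fix $N$. A *staircase* is a sequence of integers $\mu=(\mu_0\ge\dots\ge\mu_N\ge0)$. We identify it with its set of $|\mu|$ *cells* $(a,i)$, $0\le a<\mu_i$. The *colour* of a cell is $a+i \bmod 2$.

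Let $\mathcal P_d$ be the space of polynomials $P(z,y)$ with $\deg_zP<d$ and $\deg_yP\le N$, with its monomial basis. The expansions of $P$ at $(0,0)$, $(1,1)$, $(\infty,\infty)$ are
$$P^{(0)}=P(t,u),\qquad P^{(1)}=P(1+t,1+u),\qquad P^{(\infty)}=t^{d-1}u^NP(1/t,1/u).$$
Let $\alpha,\beta,\gamma$ be staircases with $|\alpha|+|\beta|+|\gamma|=(N+1)d$. Map $P$ to the coefficients of $t^au^i$ in these three expansions, with $(a,i)$ in $\alpha,\beta,\gamma$ respectively. We denote the absolute value of the determinant of this map by $\Delta_N(\alpha,\beta,\gamma)$, and put $\Delta_N(\mu)=\Delta_N(\mu,\mu,\mu)$. If $\alpha_j+\gamma_{N-j}\le d$ for all $j$, then
$$\Delta_N(\alpha,\beta,\gamma)=\left|\det\left(\binom ka\binom ji\right)\right|,\qquad (a,i)\in\beta,\quad 0\le j\le N,\quad \alpha_j\le k<d-\gamma_{N-j},\tag{1.1}$$
and otherwise the determinant is $0$.

The substitutions $(z,y)\mapsto(1-z,1-y)$ and $(z,y)\mapsto(1/z,1/y)$ show that $\Delta_N$ is symmetric in $\alpha,\beta,\gamma$. It does not change if we add $1$ to $d$ and to all parts of one staircase.

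Put $\rho=(N,N-1,\dots,0)$ and $[s]=\prod_{k=0}^{s-1}k!$. For $N=1$, (1.1) is a Vandermonde determinant, and it gives MacMahon's product
$$\Delta_1\big((m+n)\rho,(l+n)\rho,(l+m)\rho\big)=M(l,m,n):=\frac{[l][m][n][l+m+n]}{[l+m][l+n][m+n]}.\tag{1.2}$$

Two further evaluations were conjectured in [1]. One is that of $\Delta_2(\mu)$ for $\mu=(b,c,0)$. Krattenthaler and Zeilberger [4, Theorem 1] proved it with an extra parameter $x$, which amounts to taking $\beta=(b,c,0)$ and $\alpha=\gamma=\beta+x\rho$. The other is $\Delta_N(2l\rho)=M(l,l,l)^{\binom{N+2}3}$. Van der Poorten [6] proved it, again with a parameter, which amounts to $\beta=2l\rho$ and $\alpha=\gamma=s\rho$. Both results are surveyed in [3].

To state our results we define, for integers $k$ and $\varepsilon$,
$$G_\varepsilon(k)=\prod_{0<h<|k|}\Big(\frac h2\Big)^{|k|-h},\qquad
X_\varepsilon(k)=\prod_{|h|<|k|}\Big(x+\frac h2\Big)^{|k|-|h|},\qquad
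T_\varepsilon(k)=\prod_{\substack{0<h<3|k|\\3\nmid h}}\Big(\frac h6\Big)^{3|k|-h}.$$
**In all three products $h$ runs only over integers $h\equiv\varepsilon\pmod 2$.**

The first theorem covers $N=2$ with arbitrary $\alpha=\gamma$ and arbitrary $\beta$.

**Theorem 1.** *Let $b\ge c\ge0$ and $p,q\ge0$ be integers with $2p+q=b+c$, and let*
$$D(x)=\det\begin{pmatrix}\dbinom ka&\dbinom{x+\frac{p-q}2+k}a&\dbinom{2x+k}a\\[3mm] 2\dbinom ka&\dbinom{x+\frac{p-q}2+k}a&0\end{pmatrix}.$$
*The blocks have heights $b,c$ and widths $p,q,p$, and in each block the row index $a$ and the column index $k$ start at $0$. Then*

(i) *$D(x)=0$ if $q>b$, or if $b$ is even and $c$ is odd;*

(ii) *in all other cases, with $\varepsilon=p+q$,*
$$D(x)=(-1)^{J}\,2^{p^2+\binom q2-\binom b2-\binom c2}\,
\frac{G_0(b-q)\,G_1(c-q)\,G_0(q)}{G_0(b)\,G_1(c)\,G_1(b-c)}\cdot
\frac{X_\varepsilon(b-p)\,X_{\varepsilon+1}(c-p)\,X_\varepsilon(p)}{X_\varepsilon(q-p)},\tag{1.3}$$
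*where $J=cp$ if $b$ is odd, and $J=\min(c,q)/2$ if $b$ is even.*

The determinant $\Delta(x;b,c)$ of [4] is $D(x+b/2)$ in the special case $p=c$, $q=b-c$. The two matrices differ by an operation of determinant $1$ on the first $c$ columns.

Our main result passes to degrees $3$ and $4$. Call $\mu$ *balanced* if $\sum_{(a,i)\in\mu}(-1)^{a+i}$ is $0$ or $1$. For $\mu=(b,c,0)$ this fails exactly when $b$ is even and $c$ is odd.

**Theorem 2.** *Let $N\in\{3,4\}$ and $|\mu|=(N+1)p$ with $p$ an integer, as is necessary for $\Delta_N(\mu)$ to be defined. Put*
$$\nu_i=\mu_i-p,\qquad S=\sum_i\nu_i^2,\qquad E=\frac94S+\frac32\sum_ii\nu_i .$$

(i) *For $N=3$, the determinant is nonzero if and only if $\mu$ is balanced and $\nu_1\ge0\ge\nu_2$. In that case*
$$\Delta_3(\mu)=3^{E-3\nu_3}\,2^{-3(\nu_1+\nu_3)-3S/2}\,\prod_{i=0}^2T_i(\nu_i+\nu_3)\left(\frac{\prod_{i=0}^3G_0(\nu_i)G_1(\nu_i)}{\prod_{0\le i<j\le3}G_{i+j}(\nu_i-\nu_j)}\right)^{3}.\tag{1.4}$$

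(ii) *For $N=4$, the determinant is nonzero if and only if $\mu$ is balanced and*
$$\nu_0+\nu_3\ge0,\qquad\nu_1+\nu_2\ge0,\qquad\nu_1+\nu_4\le0,\qquad\nu_2+\nu_3\le0.\tag{1.5}$$
*In that case*
$$\Delta_4(\mu)=3^{E-3\nu_3-3\nu_4}\,2^{3(\nu_1-\nu_4)-3S/2}\,\prod_{i=0}^4T_i(\nu_i)\prod_{0\le i<j\le4}\left(\frac{G_{i+j+1}(\nu_i+\nu_j)}{G_{i+j}(\nu_i-\nu_j)}\right)^{3}.\tag{1.6}$$

For example, $\mu=(7,3,2,0)$ gives $2^2\,7^2$, and $\mu=(9,5,4,2,0)$ gives $2^9\,5^2\,7$.

The next theorem holds in every degree. Put $w(\mu)=\sum_i(N-2i)\mu_i$.

**Theorem 3.** *Let $\alpha,\beta,\gamma$ be staircases whose consecutive parts differ by at most $1$, and whose total size is divisible by $N+1$. For integers $l,m,n\ge0$,*
$$\Delta_N\big(\alpha+(m+n)\rho,\ \beta+(l+n)\rho,\ \gamma+(l+m)\rho\big)=M^{\binom{N+2}3}A_0^{w(\alpha)}A_1^{w(\beta)}A_\infty^{w(\gamma)}\,\Delta_N(\alpha,\beta,\gamma),$$
*where $M=M(l,m,n)$, and $A_0,A_1,A_\infty>0$ are determined by*
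$$A_1A_\infty=\frac{M(l+1,m,n)}M,\qquad A_0A_\infty=\frac{M(l,m+1,n)}M,\qquad A_0A_1=\frac{M(l,m,n+1)}M.\tag{1.7}$$

Van der Poorten's evaluation is the case $\alpha=\beta=\gamma=0$, $l=n$. Moreover, exchanging $z$ and $y$ turns the staircase $(b,c,0)$ into $\delta=(2^c,1^{b-c},0^c)$, with $N=b+c-1$. For $b>c$, Theorem 3 therefore gives
$$\Delta_N(2l\rho+\delta)=M(l,l,l)^{\binom{N+2}3}\left(\frac{l!\,(3l)!}{(2l)!^2}\right)^{3bc}\Delta_2\big((b,c,0)\big).$$
Together with (1.3), this is a single product formula containing both conjectured evaluations, as the cases $l=0$ and $c=0$.

One may now hope for product formulas for all staircases in all degrees. They do not exist. Call a family of determinants $\Delta_N(\alpha,\beta,\gamma)$ *round* if there is a constant $K$ such that no nonzero member has a prime factor greater than $Kd$. Any formula built from products and quotients of factorials of integers of size $O(d)$ implies roundness.

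**Theorem 4.** *Fix $N\ge1$.*

(i) *The family of all $\Delta_N(\alpha,\beta,\gamma)$ is round if and only if $N=1$.*

(ii) *The family of all $\Delta_N(\alpha,\beta,\alpha)$ is round if and only if $N\le2$.*

(iii) *The family of all $\Delta_N(\alpha,\alpha,\alpha)$ is round if and only if $N\le4$.*

We do not treat the conjectures of Bombieri, Hunt and van der Poorten on greatest common divisors of minors of rectangular matrices.

Theorems 1–4 are proved in Sections 2–5, and four lemmas are postponed to Section 6. The proofs in [4] and [6] identify the factors of a polynomial in the extra parameter. We instead split the determinant by the symmetries of the three points, until only Vandermonde determinants remain. The threshold $N\le4$ was suggested by the theorem of Tuba and Wenzl [5] that simple representations of the braid group $B_3$ of dimension at most $5$ are determined, up to finitely many choices, by the eigenvalues of a generator. That theorem is not used. Padé approximation to binomial functions, which underlies Sections 4 and 5, was already applied to these determinants in [6].

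## 2. Proof of Theorem 1

For a list $Z$ of $|\mu|$ points $(\lambda,\eta)$ in the plane, put
$$V_\mu(Z)=\det\left(\frac{\lambda^a\eta^i}{a!\,i!}\right)_{(a,i)\in\mu,\ (\lambda,\eta)\in Z}.$$
By unitriangular row operations, we may replace $\lambda^a$ and $\eta^i$ in each row by any monic polynomials of the same degrees. Thus (1.1) is a determinant of this kind, and $V_\mu(Z)$ is invariant under translations of $Z$. We also write
$$I_p(x)=\Big\{x+k-\frac{p-1}2:0\le k<p\Big\},\qquad
\langle\lambda\rangle_a=\frac{\Gamma(\lambda+\frac{1+a}2)}{\Gamma(\lambda+\frac{1-a}2)}\quad(a\in\mathbb Z).$$
For $a\ge0$, the central factorial $\langle\lambda-x\rangle_a$ is the monic polynomial with zeros $I_a(x)$. For all $a$ we have $\langle\lambda\rangle_{-a}=1/\langle\lambda\rangle_a$ and $\langle-\lambda\rangle_a=(-1)^a\langle\lambda\rangle_a$.

*Step 1. Removing the middle block.* After a translation, $D(x)=V_{(b,c,0)}(Z)$, where $Z$ consists of
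$$I_p(-x)\times\{1\},\qquad I_q(0)\times\{0\},\qquad I_p(x)\times\{-1\}.$$
The $q$ middle columns vanish outside the first $b$ rows, so $D(x)=0$ if $q>b$.

Let $q\le b$. For $a\ge q$, replace $\lambda^a$ in row $(a,0)$ by $\langle\lambda\rangle_q\lambda^{a-q}$. The middle columns now vanish outside the first $q$ rows, where their minor is $1$. Hence
$$D(x)=(-1)^{pq}\frac{[q]}{[b][c]}\,\Omega,\tag{2.1}$$
where $\Omega$ is the determinant of Lemma 2 with $\sigma=0$, $L=\{-1\}$, $\psi_i=\eta^i$, $i_0=0$, $\kappa=q$, and
$$C=\{(a,0):q\le a<b\}\cup\{(a,1):0\le a<c\}.$$

*Step 2. Evaluation up to sign.* Since $q\equiv b+c\pmod 2$, the two colours occur equally often in $C$ unless $b$ is even and $c$ is odd. Lemma 2 now gives (i). In the other cases it gives
$$\Omega=\pm2^{p^2}\frac{X_\varepsilon(b-p)X_{\varepsilon+1}(c-p)X_\varepsilon(p)}{X_\varepsilon(q-p)}\,W.$$
By (6.4) and Lemma 1(c),
$$W=G_0(b-q)\,G_0(c)\,\frac{G_1(b)\,G_1(q-c)}{G_1(b-c)\,G_1(q)}.$$
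Substituting in (2.1) and using (6.1), we obtain (1.3) up to sign.

*Step 3. The sign.* Let $x$ be large and positive. As in the proof of Lemma 2, unitriangular operations turn row $(a,i)$ of $\Omega$ into $f(\lambda)\eta^i$, where $f$ is monic of degree $a$ and has the parity of $a$. Reverse the first $p$ columns and take $(-1)^i$ out of each row. Then sort the rows by colour, with colour $0$ first, and by $a$ within each colour. The matrix becomes
$$\begin{pmatrix}B_0&B_0\\-B_1&B_1\end{pmatrix}.$$
Taking differences of columns shows that $\det B_e$ has leading coefficient $\det\binom ak>0$ as a polynomial in $x$.

So $D(x)$ has sign $(-1)^{pq+\binom p2+c+J_1+J_2}$, where $J_1$ and $J_2$ count the inversions of the sorting between different colours and equal colours, respectively. Grouping consecutive cells of $C$ in pairs gives
$$J_1=\binom p2\quad(c\text{ odd}),\qquad J_1\equiv\binom p2+\frac c2+\frac{q(b-q)}2\pmod 2\quad(c\text{ even}).$$
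The number $J_2$ counts the pairs $q\le a<b$, $0\le a'<c$ with $a-a'$ odd and positive. Thus
$$J_2=\varphi(b)+\varphi(q-c)-\varphi(b-c)-\varphi(q),\qquad\varphi(k)=\lfloor\max(k,0)^2/4\rfloor .$$
Here $\varphi(k)$ is odd exactly when $k>0$ and $k\equiv2\pmod4$. Modulo $2$, the total exponent is therefore $0$ for $b$ odd and $c$ even, $p$ for $b,c$ odd, and $\min(c,q)/2$ for $b,c$ even. $\square$

## 3. Proof of Theorem 2

Subtracting $1$ from all parts of $\mu$ preserves $\Delta_N(\mu)$, the $\nu_i$, and the property of being balanced. So we assume $\mu_N=0$, that is, $\nu_N=-p$. We shall use
$$\sum_i\binom{\mu_i}2=\frac S2+(N+1)\binom p2.\tag{3.1}$$

*Step 1. Splitting into three factors.* Put
$$L=\{\tfrac12\},\quad L_0=\{\pm\tfrac32\}\quad\text{if }N=3,\qquad\qquad L=\{1,-2\},\quad L_0=\{0\}\quad\text{if }N=4.$$
For $\sigma\in\{0,1\}$, define $D_\sigma(x)=V_\mu(Z)$, where $Z$ consists of
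$$I_p(x)\times L,\qquad I_p(\sigma/2)\times L_0,\qquad I_p(-x)\times(-L).$$
We claim that
$$\Delta_N(\mu)=3^E\,|D_0(\tfrac13)|\,D_1(\tfrac16)^2.\tag{3.2}$$

Apply Lemma 4, with $d=3p$. In the sets $Z_r$ of that lemma use the coordinates $\lambda=(k-\frac{d-1}2)/3$ and $\eta=j-N/2$. The rescaling takes a factor $3^{\sum_i\binom{\mu_i}2}$ out of each $V_\mu(Z_r)$.

The residue classes of $j$ modulo $3$ become $L,L_0,-L$. Over them lie three sets $I_p(\cdot)$. As $r$ varies, their centres run through the cyclic shifts of $(\frac13,0,-\frac13)$, up to a common sign. By a translation and the reflections $\lambda\mapsto-\lambda$, $\eta\mapsto-\eta$, the two nontrivial shifts can both be moved to $(\frac16,\frac12,-\frac16)$. The reflections affect only the sign of $V_\mu$.

Finally, by (3.1) the exponent $e$ of Lemma 4 equals $(N+1)p^2-S/2-\sum i\nu_i$. Hence $\frac32(|\mu|-e)+3\sum\binom{\mu_i}2=E$, which proves (3.2).

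We also need
$$\Big|X_\varepsilon(k)\big|_{x=1/3}\Big|\cdot\Big(X_{\varepsilon+1}(k)\big|_{x=1/6}\Big)^2=T_\varepsilon(k).\tag{3.3}$$
Each factor on the left has absolute value $h/6$ with $h\equiv\varepsilon\pmod2$ and $3\nmid h$. Write $s_+=\max(s,0)$. For $h=3j+1$ the exponent is $(|k|-j-1)_++2(|k|-j)_+$, and for $h=3j+2$ it is $(|k|-j)_++2(|k|-j-1)_+$. Both equal $(3|k|-h)_+$, as required.

It remains to evaluate the polynomials $D_\sigma(x)$, and for this we may take $x$ generic.

*Step 2. The case $N=3$.* Replace the functions $\eta^i/i!$ by
$$\psi_0=1,\qquad\psi_1=\eta,\qquad\psi_2=(\eta^2-\tfrac94)/2.$$
The $p$ differences of the columns $(\lambda,\frac32)$ and $(\lambda,-\frac32)$ vanish outside the $\mu_1$ rows with $i=1$. Hence $D_\sigma=0$ if $\nu_1<0$.

Let $\nu_1\ge0$. For $i=0,1$ and $a\ge p$, replace $\lambda^a$ by $\langle\lambda-\sigma/2\rangle_p\lambda^{a-p}$. The columns over $L_0$ then split off, with a minor $\pm3^p$. Divide each remaining column by $\langle\lambda-\sigma/2\rangle_p$. The product of these divisors is
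$$\pm\prod_{|h|<p}\big((x-\tfrac\sigma2+h)(x+\tfrac\sigma2+h)\big)^{p-|h|}=\pm X_\sigma(2p).$$
Therefore
$$D_\sigma(x)=\pm\frac{3^p[p]^2}{[\mu_0][\mu_1][\mu_2]}\,X_\sigma(2p)\,\Omega,$$
where $\Omega$ is the determinant of Lemma 2 with $i_0=2$, $\kappa=-p$, and
$$C=\{(a,0):0\le a<\nu_0\}\cup\{(a,1):0\le a<\nu_1\}\cup\{(a,2):-p\le a<\nu_2\}.$$

This set is a translate of $\mu$ with a $p\times2$ rectangle removed. Since $|\mu|$ is even, the colours occur equally often in $C$ exactly when $\mu$ is balanced. If $\mu$ is not balanced, then $D_0=0$.

Let $\mu$ be balanced. If $\nu_2>0$, then $C$ contains $(0,0)$ and $(0,2)$, so $W=0$ by (6.4). If $\nu_2\le0$, then (6.4) and Lemma 1(c) give
$$W=2^{-\nu_1}G_0(\nu_0)G_0(\nu_1)G_0(\mu_2)\cdot\frac{G_1(\nu_0)G_1(\nu_1)}{G_1(\nu_0-\nu_1)}\cdot\frac{G_0(\mu_0)G_0(\nu_2)}{G_0(\nu_0-\nu_2)G_0(p)}\cdot\frac{G_1(\mu_1)G_1(\nu_2)}{G_1(\nu_1-\nu_2)G_1(p)}.$$
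By Lemma 2, (6.1) and (3.1), it follows that
$$D_\sigma(x)=\pm3^{p}\,2^{p-\nu_1-S/2}\,\frac{\prod_{i=0}^3G_0(\nu_i)G_1(\nu_i)}{\prod_{0\le i<j\le3}G_{i+j}(\nu_i-\nu_j)}\prod_{i=0}^2X_{\sigma+i}(\nu_i+\nu_3).$$
Now (3.2) and (3.3) prove (i).

*Step 3. The case $N=4$.* Replace the functions $\eta^i/i!$ by
$$\psi_0=1,\qquad\psi_1=\eta,\qquad\psi_2=\eta^2/2,\qquad\psi_3=(\eta^3-\eta)/6.$$
We identify these with their vectors of values on $L$, namely $(1,1)$, $(1,-2)$, $(\frac12,2)$, $(0,-1)$. Removing the columns with $\eta=0$ as in Section 2 gives
$$D_\sigma(x)=\pm\frac{[p]}{[\mu_0][\mu_1][\mu_2][\mu_3]}\,\Omega.\tag{3.4}$$
Here $\Omega$ is the determinant of Lemma 2 with $i_0=0$ and $\kappa=p$, and $C$ is $\mu$ without the cells $(a,0)$, $a<p$.

Since $|\mu|\equiv p\pmod2$, the colours occur equally often in $C$ exactly when $\mu$ is balanced. If $\mu$ is not balanced, then $D_0=0$. If it is, then
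$$\Omega=\pm2^{2p^2}\,W(C_0)W(C_1)\prod_{i=0}^4X_{\sigma+i}(\nu_i).\tag{3.5}$$

Fix a colour $e$. For $0\le i\le4$, let $2s_i$ be the least integer $a\ge\mu_i$ with $a+i\equiv e\pmod2$. Let $2r$ be the least integer $a\ge p$ with $a\equiv e\pmod2$. In the notation of Section 6, the numbers $a/2$ with $(a,i)\in C_e$ fill the segments $J_0$, $I\cup J_1$, $J_2$, $I$ for $i=0,1,2,3$ respectively, where
$$I=[\tfrac12-s_4,s_3),\qquad J_0=[r,s_0),\qquad J_1=[s_3,s_1),\qquad J_2=[s_4,s_2).$$
Write $s_i=\frac p2+\frac14+\tau_i$. Then
$$\tau_i=\frac{\nu_i}2-\frac{(-1)^{\mu_i+i+e}}4,\qquad r=\frac p2+\frac14+\sum_{i=0}^4\tau_i,\qquad n:=p-|I|=-\tau_3-\tau_4.\tag{3.6}$$
The second equation expresses $|C_e|=2p$.

Up to sign, $W(C_e)$ is the determinant of the map $F\mapsto(\psi_i\cdot F(a/2))_{(a,i)\in C_e}$ on pairs $F$ of polynomials of degree less than $p$. We have $\det(\psi_1,\psi_3)=-1$, so the rows belonging to $I$ evaluate both components of $F$ on $I$. Dividing $F$ with remainder by the monic polynomial with zeros $I$, we find
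$$W(C_e)=\Big([\,|I|\,]^2\prod_{k=0}^2\ \prod_{v\in I,\,v'\in J_k}|v-v'|\Big)\,|\Theta|,\tag{3.7}$$
where $\Theta$ is the determinant of Lemma 3. The factor in parentheses is nonzero. By Lemma 1(c), its product over the two colours is
$$G_0(\mu_3)^2\cdot\frac{G_1(\mu_0)G_1(p-\mu_3)}{G_1(\nu_0-\nu_3)G_1(p)}\cdot\frac{G_0(\mu_1)}{G_0(\nu_1-\nu_3)G_0(\mu_3)}\cdot\frac{G_1(\mu_2)G_1(\mu_3)}{G_1(\nu_2-\nu_3)}.\tag{3.8}$$

In Lemma 3 we have, by (3.6),
$$q_0=\tau_1+\tau_2,\qquad q_1=-\tau_1-\tau_4,\qquad q_2=-\tau_2-\tau_3.$$
If these are nonnegative, then
$$Y_0=[s_0-n,r),\qquad Y_1=[s_1-n,s_3),\qquad Y_2=[s_2-n,s_4).$$
The segment $Y_1$ lies in a different coset of $\mathbb Z$ from $Y_0$ and $Y_2$. Since $s_0\ge s_2$ and $r\ge s_4$, the latter two are disjoint exactly when $s_0-n\ge s_4$, that is, when $\tau_0+\tau_3\ge0$.

For $i+j$ odd, the values of $\tau_i+\tau_j$ for the two colours are the floor and the ceiling of $(\nu_i+\nu_j)/2$. Consequently $\Theta\neq0$ for both colours if and only if (1.5) holds.

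Assume (1.5). The determinants $\det(\psi_1,\psi_2)$, $\det(\psi_0,\psi_2)$, $\det(\psi_0,\psi_1)$ equal $3$, $\frac32$, $-3$. Lemmas 3 and 1(b) give
$$|\Theta|=\frac{3^{n}\,2^{-q_1}\prod_{0\le i<j\le4}g(\tau_i+\tau_j)}{g(r-s_3)\,g(r-s_4)\,g(s_3-s_4)\prod_{0\le i<j\le2}g(s_i-s_j)}.$$
Indeed, the nine differences between an upper and a lower endpoint of the $Y_k$ are, up to sign, the sums $\tau_i+\tau_j$ other than $\tau_3+\tau_4$. The remaining factor is $[n]=g(\tau_3+\tau_4)$. By Lemma 1(a), the product of $|\Theta|$ over the two colours is
$$\frac{3^{-\nu_3-\nu_4}\,2^{\nu_1+\nu_4}\prod_{0\le i<j\le4}G_{i+j+1}(\nu_i+\nu_j)}{G_1(p-\mu_3)\,G_0(p)\,G_1(\mu_3)\prod_{0\le i<j\le2}G_{i+j}(\nu_i-\nu_j)}.\tag{3.9}$$

We substitute (3.8) and (3.9) in (3.5) and (3.4), and simplify by (6.1) and (3.1). The result is
$$D_\sigma(x)=\pm3^{-\nu_3-\nu_4}\,2^{\nu_1-\nu_4-S/2}\prod_{0\le i<j\le4}\frac{G_{i+j+1}(\nu_i+\nu_j)}{G_{i+j}(\nu_i-\nu_j)}\prod_{i=0}^4X_{\sigma+i}(\nu_i).$$
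Now (3.2) and (3.3) prove (ii). $\square$

## 4. Proof of Theorem 3

Put $s_0=m+n$, $s_1=l+n$, $s_\infty=l+m$ and $e=l+m+n$. The letter $\pi$ runs over $0,1,\infty$.

*Step 1. Two linear forms.* Let $\mathcal W$ be the space of polynomials of degree at most $e$ in $z$ and at most $1$ in $y$ whose expansion at each $\pi$ vanishes on the staircase $(s_\pi,0)$.

In (1.2), add $1$ to both parts of the staircase at $\pi$. The determinant remains $M\ne0$. Hence $\dim\mathcal W=2$, and the coefficients of $t^{s_\pi}$ and of $u$ at $\pi$ are coordinates on $\mathcal W$. The three resulting maps $\mathcal W\to\mathbb C^2$ have determinants of the same absolute value, because $M$ does not depend on $\pi$.

Next, apply (1.2) with one of $l,m,n$ increased by $1$. This shows that the three functionals "coefficient of $t^{s_\pi}$ at $\pi$" are pairwise independent on $\mathcal W$. So $\mathcal W$ has a basis $U,V$ such that these functionals annihilate $V$, $V-U$, $U$ for $\pi=0,1,\infty$ respectively. Scale the basis so that the common absolute value above is $1$.

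For $\pi=0,1,\infty$, let $(U_\pi,V_\pi)$ be the expansion at $\pi$ of $(U,V)$, $(U,V-U)$, $(V,U)$ respectively. With $\xi_0=t^{s_\pi}$ and $\xi_1=u$ we have
$$U_\pi=g_{00}\xi_0+g_{01}\xi_1,\qquad V_\pi=t\,g_{10}\xi_0+g_{11}\xi_1,\qquad g_{ij}\in\mathbb C[[t]],$$
and $|g_{00}(0)g_{11}(0)|=1$. Define $A_\pi=|g_{00}(0)|$. We verify (1.7) in Step 3.

*Step 2. A substitution.* Define $\Phi:\mathcal P_d\to\mathcal P_{d+Ne}$ by $\Phi(Q)=U^NQ(z,V/U)$. If $Q^{(\pi)}=\sum_iQ_i(t)u^i$, then
$$\Phi(Q)^{(\pi)}=\sum_iQ_i(t)\,U_\pi^{N-i}V_\pi^i .$$
Thus $\Phi$ is injective, and $\Phi(Q)$ vanishes on the three staircases $s_\pi\rho$.

Let $\delta$ be a staircase whose consecutive parts differ by at most $1$. Let $\mathcal L_\delta$ be the $\mathbb C[[t]]$-module spanned by the elements $t^{\delta_i}\xi_0^{N-i}\xi_1^i$. The substitution $(\xi_0,\xi_1)\mapsto(U_\pi,V_\pi)$ is a product of a diagonal substitution and two substitutions of the forms
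$$\xi_0\mapsto\xi_0+f(t)\xi_1,\qquad\qquad\xi_1\mapsto\xi_1+tf(t)\xi_0 .$$
The first of these preserves $\mathcal L_\delta$ because $\delta_{i+k}\le\delta_i$. The second does so because $\delta_{i-k}\le\delta_i+k$. Both act unipotently on $\mathcal L_0/\mathcal L_\delta$. So the whole substitution acts on this quotient with a determinant of absolute value $\prod_iA_\pi^{(N-2i)\delta_i}=A_\pi^{w(\delta)}$.

Suppose that $\Delta^0:=\Delta_N(s_0\rho,s_1\rho,s_\infty\rho)$ is nonzero. Adding $d$ to all parts of one staircase shows that the conditions given by the $s_\pi\rho$ are independent on $\mathcal P_{d+Ne}$. Their solution space has dimension $(N+1)d$, so it is the image of $\Phi$. Complete the image of the monomial basis to a basis of $\mathcal P_{d+Ne}$. The matrix in the theorem then becomes block triangular, and we get
$$\Delta_N(\alpha+s_0\rho,\beta+s_1\rho,\gamma+s_\infty\rho)=K\,A_0^{w(\alpha)}A_1^{w(\beta)}A_\infty^{w(\gamma)}\Delta_N(\alpha,\beta,\gamma).\tag{4.1}$$
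For given $d$, the factor $K$ does not depend on $\alpha,\beta,\gamma$. The choice $\alpha=(d,\dots,d)$, $\beta=\gamma=0$ shows that $K=\Delta^0$.

*Step 3. Induction.* We have $w(\rho)=\binom{N+2}3$. Also $\Delta_N(\rho,\rho,0)=\Delta_N(\rho,0,\rho)=1$, since the latter is an empty determinant in (1.1). By (4.1), if $\Delta^0\ne0$, then increasing $n$ by $1$ multiplies $\Delta^0$ by $(A_0A_1)^{\binom{N+2}3}$. The analogous statements hold for $l$ and $m$.

The $A_\pi$ do not depend on $N$, so the case $N=1$ and (1.2) give (1.7). Starting from $\Delta^0=1$ at $l=m=n=0$, induction yields $\Delta^0=M^{\binom{N+2}3}\neq0$. Now (4.1) is the assertion. $\square$

## 5. Proof of Theorem 4

For the positive statements, we may assume that all three staircases have last part $0$. For $N=1$, a nonzero determinant (1.1) divides a Vandermonde determinant of integers in $[0,d)$. For $N=2$, a nonzero $\Delta_2(\alpha,\beta,\alpha)$ equals $|D(\alpha_0/2)|$, with $(b,c,0)=\beta$, $p=d-\alpha_0$ and $q=d-2\alpha_1$. Since $D$ is a polynomial, the denominator $X_\varepsilon(q-p)$ in (1.3) cancels, and only primes of size $O(d)$ occur. For $N=3,4$ and three equal staircases, use Theorem 2.

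For the negative statements we use a theorem of Nagell, sharpened by Erdős [2]. *If $f\in\mathbb Z[t]$ is irreducible over $\mathbb Q$ and has degree at least $2$, then the greatest prime factor of $f(1)\cdots f(T)$, divided by $T$, tends to infinity.* In particular, for every $K$ there are arbitrarily large $t$ such that $f(t)$ has a prime factor greater than $Kt$.

The three families are nested, so three cases suffice.

*Case 1: $N=2$, no two staircases required to be equal.* Take $\alpha=(t,t-1,0)$, $\beta=(3,1,0)$, $\gamma=(t+1,2,0)$, so that $d=t+2$. The columns of (1.1) are $(t,0)$, $(t+1,0)$, $(t-1,1)$, $(0,2)$. The determinant is $|t^2+t-4|/2$, and this quadratic is irreducible.

*Case 2: $N=3$ or $4$, two equal staircases.* Let $\beta$ have nonzero parts $4,2$, and let
$$\alpha=\gamma=(2t+3,t+2,t,0)\qquad\text{or}\qquad\alpha=\gamma=(2t+3,t+2,t+2,t,0).$$
Then $d=2t+4$. After a translation and a rescaling of $\eta$, the columns of (1.1) are the points
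$$\pm(A,h),\qquad\pm(\tfrac12,1),\qquad\pm(\tfrac32,1),$$
where $A=t+\frac32$, and $h=3$ or $h=2$ respectively. Up to a constant, the determinant is the product of the minor of the even functions $1,\lambda^2,\lambda\eta$ and the minor of the odd functions $\lambda,\lambda^3,\eta$. The second minor is a cubic in $A$ with leading coefficient $\pm1$. The first is $\pm(A^2-2hA+\frac34)$, that is, $\pm(t^2-3t-6)$ or $\pm(t^2-t-3)$. Both quadratics are irreducible.

*Case 3: $N\ge5$, three equal staircases.* Let $l\ge1$ and $\mu=2l\rho+(1,\dots,1)$, so that $d=3lN+3$. By Theorem 3, $\Delta_N(\mu)$ is a nonzero integer. Let $\mu'$ be obtained by adding $1$ to $\mu_0$ and $\mu_{N-1}$, and subtracting $1$ from $\mu_1$ and $\mu_N$. We shall prove that
$$\Delta_N(\mu')=\Delta_N(\mu)\left(\frac{l!\,(3l)!}{(2l)!^2}\right)^{6}\prod_{\zeta^3=1}m_\zeta,\tag{5.1}$$
where
$$m_\zeta=N\Big(\frac{l}{2l+1}-(\zeta+\zeta^{-1})\big(-\tfrac12\big)^{N-1}\Big)^2+\frac{N-4}4\Big(\frac34\Big)^{N-2}\,\big|\zeta-(-1)^N\zeta^{-1}\big|^2.\tag{5.2}$$

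This suffices. The second term of (5.2) is positive unless $\zeta=1$ and $N$ is even, and in that case the first term is positive. So $\Delta_N(\mu')\ne0$. For $\zeta\ne1$, the expression $4^{N-1}(2l+1)^2m_\zeta$ is a quadratic in $\mathbb Z[l]$ without real zeros. By (5.1), every prime greater than $2l+1$ that divides it also divides $\Delta_N(\mu')$.

To prove (5.1), let $\mathcal T_r$ be the span of the functions
$$\exp\big(\mathrm i(2k-d+1)\theta+\mathrm i(2j-N)\phi\big),\qquad(k,j)\in Z_r,$$
with $Z_r$ as in Lemma 4. In $\mathcal T_0\oplus\mathcal T_1\oplus\mathcal T_2$, the summands are the three eigenspaces of the operator $R$ that adds $2\pi/3$ to both $\theta$ and $\phi$.

Expand the elements of $\mathcal T_r$ in the functions $\theta^a\cos^{N-i}\phi\,\sin^i\phi$, and take the coefficients with $(a,i)\in\mu$. They are related unitriangularly to the Taylor coefficients. So this map has a determinant of absolute value $2^{\sum_\mu(a+i)}|V_\mu(Z_r)|$, and the same holds for $\mu'$. The subspace of $\mathcal T_r$ on which the coefficients in $\mu\cap\mu'$ vanish has dimension $2$. We construct a basis of it.

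Let $\Lambda_+=\{6j-3l:0\le j\le l\}$ and $\Lambda_-=\{6j-3l+2:0\le j<l\}$. For $k$ in their union, let $c_k=\prod_{k'\ne k}(k-k')^{-1}$, where $k'$ also runs over the union. Define real functions $U,V$ by
$$U+\mathrm iV=\sum_{k\in\Lambda_+}c_ke^{\mathrm i(k\theta+\phi)}+\sum_{k\in\Lambda_-}c_ke^{\mathrm i(k\theta-\phi)}.$$
With $c=-\frac12$ and $s=\frac{\sqrt3}2$ we have $RU=cU-sV$ and $RV=sU+cV$.

The divided difference $\sum c_kk^m$ equals $0$ for $m<2l$, equals $1$ for $m=2l$, and equals $\sum k=-l$ for $m=2l+1$. Put
$$A=\frac{(-1)^l}{(2l)!},\qquad B=2\sum_{k\in\Lambda_+}c_k,\qquad u=-\frac l{2l+1}.$$
In terms of rising factorials, $\sum_j(-1)^j\binom lj/(x+j)_l=(l)_l/(x)_{2l}$. With $x=\frac23-l$ this gives
$$|B|=\Big(\frac34\Big)^l\frac{(2l)!}{l!\,(3l)!}.$$
Setting $\xi_0=A\theta^{2l}\cos\phi$ and $\xi_1=B\sin\phi$, we obtain
$$U=\xi_0+v\theta\xi_1+O(\theta^2),\qquad V=\xi_1+u\theta\xi_0+O(\theta^2)$$
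for some constant $v$. Here and below, $O(\theta^2)$ denotes $\theta^2$ times a form in $\xi_0,\xi_1$ with coefficients in $\mathbb C[[\theta]]$.

For $\zeta^3=1$ and $j\in\{1,N\}$, put
$$P_j=(1+\zeta R+\zeta^{-1}R^{-1})\Big(\frac{\sin3\theta}{\sin\theta}\,U^{N-j}V^j\Big).$$
Both functions lie in the space $\mathcal T_r$ on which $R=\zeta^{-1}$. Let $r_{ij}$ be the coefficient of $\xi_0^{N-i}\xi_1^i$ in $(c\xi_0-s\xi_1)^{N-j}(s\xi_0+c\xi_1)^j$. Then
$$P_j=3\xi_0^{N-j}\xi_1^j+3\theta\sum_iH_{ij}\,\xi_0^{N-i}\xi_1^i+O(\theta^2),$$
where
$$H_{ij}=ju\,\delta_{i,j-1}+(N-j)v\,\delta_{i,j+1}+\big(\zeta-(-1)^{i+j}\zeta^{-1}\big)\frac{r_{ij}}s .$$
So $P_1,P_N$ form the required basis. On this basis, compare the coefficients at the two added cells with those at the two removed cells. Since $\sum(a+i)$ is larger by $4l$ for $\mu'$ than for $\mu$, we get
$$2^{4l}\left|\frac{V_{\mu'}(Z_r)}{V_\mu(Z_r)}\right|=\Big(\frac AB\Big)^2\,\big|H_{0,1}H_{N-1,N}-H_{0,N}H_{N-1,1}\big|.$$

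For $N\ge5$, the constant $v$ does not occur in these four entries. Furthermore,
$$r_{0,1}=c^{N-1}s,\qquad r_{N-1,N}=Nc^{N-1}s,\qquad r_{0,N}=s^N,\qquad r_{N-1,1}=(-s)^{N-2}\,\frac{N-4}4.$$
Hence the $2\times2$ determinant is $m_\zeta$. Lemma 4 now gives
$$\frac{\Delta_N(\mu')}{\Delta_N(\mu)}=3^{6l}\,2^{-12l}\Big(\frac AB\Big)^6\prod_\zeta m_\zeta,$$
which is (5.1). $\square$

## 6. Auxiliary Lemmas

For $s\in\frac12\mathbb Z$, put $g(s)=\prod_{0<j<|s|}(|s|-j)^j$, where $j$ runs over integers. Thus $g(k)=[k]$ for integers $k\ge0$. If $r,s\in\frac12\mathbb Z$ and $s-r$ is a nonnegative integer, the *segment* $[r,s)$ is $\{r,r+1,\dots,s-1\}$. Its Vandermonde product is $g(s-r)$. Since $[k]=\prod_{0<h<k}h^{k-h}$, we have
$$[k]=2^{\binom k2}G_0(k)G_1(k)\qquad(k\ge0).\tag{6.1}$$

**Lemma 1.** (a) *We have $G_\varepsilon(k)=g(\frac k2)^2$ if $k\equiv\varepsilon\pmod2$, and $G_\varepsilon(k)=g(\frac{k-1}2)\,g(\frac{k+1}2)$ otherwise.*

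(b) *For disjoint segments,*
$$\prod_{v\in[r,s),\ v'\in[r',s')}|v-v'|=\frac{g(s-r')\,g(r-s')}{g(s-s')\,g(r-r')}.$$

(c) *For segments of integers, the product of $|a-a'|/2$ over all $a\in[r,s)$ and $a'\in[r',s')$ with $a\ne a'$ and $a-a'\equiv\varepsilon\pmod2$ is*
$$\frac{G_\varepsilon(s-r')\,G_\varepsilon(r-s')}{G_\varepsilon(s-s')\,G_\varepsilon(r-r')}.$$
*The product over the pairs $a<a'$ of equal parity within $[r,s)$ is $G_0(s-r)$.*

*Proof.* For (a) and the last assertion, compare the exponents of each factor $h/2$. The quotient $g(s+1)g(s-1)/g(s)^2$ equals $|s|$ for $s\ne0$. The quotient $G_\varepsilon(k+1)G_\varepsilon(k-1)/G_\varepsilon(k)^2$ equals $|k|/2$ if $k\neq0$ and $k\equiv\varepsilon\pmod2$, and equals $1$ otherwise. So the two double products telescope. $\square$

The next two lemmas use the following known fact (cf. [3, Lemma 3]). The matrix of coefficients of the $n$ polynomials
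$$\prod_{0\le i<k}(v-A_i)\prod_{k<j<n}(v-B_j),\qquad0\le k<n,$$
has determinant
$$\pm\prod_{0\le i<j<n}(A_i-B_j).\tag{6.2}$$
To see this, evaluate at $v=A_0,\dots,A_{n-1}$, which gives a triangular matrix, and divide by the Vandermonde determinant.

**Lemma 2.** *Let $L$ be a finite set of numbers, and let $\psi_i$ be polynomials with $\psi_i(-\eta)=(-1)^i\psi_i(\eta)$. Let $i_0$ be even and $\kappa\in\mathbb Z$. Put $\kappa_{i_0}=\kappa$, and $\kappa_i=0$ for $i\ne i_0$. Let $m_i\ge\kappa_i$ be integers such that*
$$C=\{(a,i):\kappa_i\le a<m_i\}$$
*has $2p|L|$ cells, and let $C_0,C_1$ be its colour classes. For $\sigma\in\{0,1\}$ and generic $x$, put*
$$\Omega=\det\Big(\langle\lambda-\tfrac\sigma2\rangle_{\kappa_i}\,\lambda^{a-\kappa_i}\,\psi_i(\eta)\Big)_{(a,i)\in C,\ (\lambda,\eta)\in\pm(I_p(x)\times L)}.$$
*If $\sigma=0$ and $|C_0|\ne|C_1|$, then $\Omega=0$. If $|C_0|=|C_1|$, then for either $\sigma$, with $\varepsilon=\kappa+p+\sigma$,*
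$$\Omega=\pm\big(2^{p^2}X_0(p)X_1(p)\big)^{|L|}\;W\;\prod_i\frac{X_{\varepsilon+i}(m_i-p)}{X_{\varepsilon+i}(\kappa_i-p)}.\tag{6.3}$$
*Here $W=W(C_0)W(C_1)$, where*
$$W(C_e)=\Big|\det\big((a/2)^k\psi_i(\eta)\big)_{(a,i)\in C_e;\ 0\le k<p,\ \eta\in L}\Big|.$$

In particular, for $L=\{\eta\}$,
$$W=\prod_{(a,i)\in C}|\psi_i(\eta)|\cdot\prod\frac{|a-a'|}2,\tag{6.4}$$
where the last product is over the unordered pairs of distinct cells $(a,i),(a',i')$ of equal colour.

*Proof.* For $(a,i)\in C$, choose $\bar a\in\{a,a-1\}$ with $\bar a\equiv\kappa+\sigma+i\pmod2$, and put
$$f_{a,i}(\lambda)=\lambda^{a-\bar a}\langle\lambda\rangle_{\bar a}.$$
The quotient $f_{a,i}/\langle\lambda-\sigma/2\rangle_{\kappa_i}$ is a monic polynomial of degree $a-\kappa_i$, with one possible exception. The exception is the cell $(\kappa,i_0)$ when $\sigma=1$, for which
$$\langle\lambda-\tfrac12\rangle_\kappa=f_{\kappa,i_0}(\lambda)-\tfrac\kappa2\langle\lambda\rangle_{\kappa-1}.\tag{6.5}$$
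Unitriangular operations therefore turn every other row into $f_{a,i}(\lambda)\psi_i(\eta)$. This function has parity $a+i$ under $(\lambda,\eta)\mapsto(-\lambda,-\eta)$.

Consider a determinant whose rows are even or odd functions on $\pm(I_p(x)\times L)$. Adding and subtracting opposite columns shows that it vanishes unless exactly half of the rows are even. In that case it is $\pm2^{p|L|}$ times the product of the even and the odd minor on $I_p(x)\times L$. This proves the first assertion. If $|C_0|=|C_1|$, it also shows that the last term of (6.5) contributes nothing, since that term has the wrong parity.

Let $\lambda_k=x+k-\frac{p-1}2$ for $0\le k<p$. By the definition of $\langle\cdot\rangle_a$,
$$\langle\lambda_k\rangle_a=\langle x\rangle_{a-p+1}\prod_{0\le i<k}\Big(\lambda_i+\frac12+\frac a2\Big)\prod_{k<j<p}\Big(\lambda_j-\frac12-\frac a2\Big).$$
Take $\langle x\rangle_{\bar a-p+1}$ out of each row. On one colour class $\bar a=a$. On the other $\bar a=a-1$, and in its minor we also take $\lambda_k$ out of each column.

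What remains in each minor are polynomials in $\bar a/2$ of the kind considered in (6.2). So the minor of $C_e$ has become
$$\pm W(C_e)\prod_{i<j}(\lambda_i+\lambda_j)^{|L|}.$$
Here we have used that $W(C_e)$ is unchanged by a common shift of all $a$. Moreover,
$$2^p\prod_k\lambda_k\prod_{i<j}(\lambda_i+\lambda_j)^2=\prod_{i,j}(\lambda_i+\lambda_j)=2^{p^2}X_0(p)X_1(p).$$
Finally, the definition of $X_\varepsilon$ gives, for $a\ge p$ as well as for $a<p$,
$$\langle x\rangle_{\bar a-p+1}=\frac{X_{\varepsilon+i}(a-p+1)}{X_{\varepsilon+i}(a-p)}.$$
The product of these row factors telescopes, and (6.3) follows. $\square$

**Lemma 3.** *Let $\psi_0,\psi_1,\psi_2\in\mathbb C^2$ be pairwise independent, and let $J_k=[r_k,s_k)$, $k=0,1,2$, be segments of total size $2n$. Let $\Theta$ be the determinant of the map*
$$F\mapsto\big(\psi_k\cdot F(v)\big)_{0\le k\le2,\ v\in J_k}$$
*on pairs $F$ of polynomials of degree less than $n$. Put $q_k=n-|J_k|$. If some $q_k$ is negative, then $\Theta=0$. Otherwise*
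$$\Theta=\pm[n]\,\det(\psi_1,\psi_2)^{q_0}\det(\psi_0,\psi_2)^{q_1}\det(\psi_0,\psi_1)^{q_2}\prod_{i<j}(y_j-y_i),$$
*where $y_1,\dots,y_n$ lists the segments $Y_k=[s_k-n,r_k)$ one after another.*

*Proof.* If $q_k<0$, the rows belonging to $J_k$ are dependent. So let all $q_k\ge0$, and let $n\ge1$, the case $n=0$ being trivial. Both sides are homogeneous of degree $|J_k|$ in $\psi_k$, and both are multiplied by $(\det h)^n$ when $h\in GL_2$ is applied to the three vectors. We may therefore take the vectors to be $(1,0)$, $(0,1)$, $(1,1)$.

Let $R_k$ be the monic polynomial with zeros $J_k$. Divide the two components of $F$ with remainder by $R_0$ and $R_1$, and then reduce modulo $R_2$. This gives
$$\Theta=\pm\Sigma\prod_k[n-q_k],$$
where $\Sigma$ is the coefficient determinant of the $n$ polynomials $v^jR_k(v)$, $0\le j<q_k$.

Put $h_y(v)=\prod_{j=1}^{n-1}(v-y-j)$. Its coefficient of $v^j$ is a polynomial in $y$ of degree $n-1-j$, with leading coefficient $\pm\binom{n-1}j$. So $h_{y_1},\dots,h_{y_n}$ have coefficient determinant
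$$\pm\frac{(n-1)!^n}{[n]^2}\prod_{i<j}(y_j-y_i).$$

On the other hand, $R_k$ divides $h_y$ for $y\in Y_k$. The $q_k$ quotients are polynomials as in (6.2), with $A_i=s_k+i$ and $B_j=s_k-n+j$. Their coefficient determinant is
$$\pm\prod_{0\le i<j<q_k}(n+i-j)=\pm(n-1)!^{q_k}\,\frac{[n-q_k]}{[n]}.$$
Since $q_0+q_1+q_2=n$, the coefficient determinant of the $h_{y_i}$ is also $\pm(n-1)!^n\,\Theta/[n]^3$. Comparing the two values proves the lemma. $\square$

**Lemma 4.** *Let $3|\mu|=(N+1)d$. Put*
$$e=\sum_{(a,i)\in\mu}\Big(\frac{d-1+N}2-a-i\Big),\qquad Z_r=\{(k,j):0\le k<d,\ 0\le j\le N,\ k+j\equiv r\ (\mathrm{mod}\ 3)\}.$$
*Then*
$$\Delta_N(\mu)=3^{\frac32(|\mu|-e)}\prod_{r=0}^2|V_\mu(Z_r)|.$$

*Proof.* Regard $P\in\mathcal P_d$ as a form of bidegree $(d-1,N)$ on $\mathbb C^2\times\mathbb C^2$. For a nonzero vector $v$, choose $v'$ with $\det(v,v')=1$, and take the coefficients of $t^au^i$, $(a,i)\in\mu$, in $P(v+tv',v+uv')$. Doing this for three vectors gives a square matrix. Let $\mathcal D(v_0,v_1,v_2)$ be the absolute value of its determinant.

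A different choice of $v'$ changes the coefficients unitriangularly, so $\mathcal D$ is well defined. It is invariant under $SL_2(\mathbb C)$, which acts on $\mathcal P_d$ with determinant $1$. Replacing one pair $(v,v')$ by $(cv,v'/c)$ multiplies $\mathcal D$ by $|c|^{2e}$. Since $SL_2(\mathbb C)$ is triply transitive on the projective line, comparison with $(1,0)$, $(1,1)$, $(0,1)$ gives
$$\mathcal D(v_0,v_1,v_2)=\Delta_N(\mu)\prod_{s<s'}|\det(v_s,v_{s'})|^e$$
for pairwise independent vectors.

Take $v_s=(1,\omega^s)$, where $\omega=\exp(2\pi\mathrm i/3)$. The right-hand side becomes $3^{3e/2}\Delta_N(\mu)$. The entries of the matrix are $\binom ka\binom ji\omega^{s(k+j-a-i)}$. Each $Z_r$ has $|\mu|$ elements, because $3$ divides $d$ or $N+1$.

After the factors $\omega^{-s(a+i)}$ are removed from the rows, the matrix is the product of $(\omega^{sr})_{0\le s,r\le2}\otimes I_{|\mu|}$ and a block diagonal matrix whose blocks have determinants $V_\mu(Z_r)$. Since $|\det(\omega^{sr})|=3^{3/2}$, the lemma follows. $\square$
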